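# AN ELEMENTARY PROOF OF THE CONVERGENCE OF BRANCHED CIRCLE PACKINGS WITH PRESCRIBED BOUNDARY RADII

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a self-contained proof of Dubejko's theorem that an analytic function $F$ in a Jordan domain is the limit of hexagonal circle packing maps constructed from its critical points and the boundary values of $|F'|$. All estimates come from one inequality for an angle of a triangle. No quasiconformal mappings, infinite packings, or rigidity theorems are used.

## 1 Introduction

Carter and Rodin [CR] proved that a locally univalent analytic function $F$ can be recovered from the boundary values of $|F'|$ by means of hexagonal circle packings. Dubejko [D] extended this to functions with finitely many critical points by allowing the packings to branch. His result is stated below as Theorem 3.1, and our purpose is to prove it by simpler means.

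The argument in [D], the only one we know for the branched case, compares the given packings with infinite branched packings called discrete polynomials. It rests on the existence, distortion and convergence theorems for these, and on a separate convergence theorem for ratio functions [D, Theorems 2.6–2.8]. It also uses compactness and factorization of quasiregular maps, the Hexagonal Packing Lemma of [RS], convergence of Riemann maps up to the boundary, and Runge's theorem.

We need none of these. We work directly with the radii and show that their logarithms converge to $\log|F'|$, after which the convergence of the maps takes one paragraph. The main point is Lemma 3.4, in which a single summation shows that the branch points cannot make distant circles collapse. Beyond calculus, the maximum principle and the Arzelà–Ascoli theorem, we quote only two textbook facts:

- *Weyl's lemma.* A continuous distributional solution of $\Delta u=0$ is harmonic, and one of $\bar\partial f=0$ is analytic.
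- *Bôcher's theorem.* A function that is harmonic and bounded above in a punctured disc about $x$ is the sum of $c\log|z-x|$, for some constant $c$, and a function harmonic in the whole disc.

Several of our tools have a history. For unbranched hexagonal packings the subharmonicity of the radii and of their reciprocals, and its use through discrete potential theory, are well known (see [BFP], [R], [A]). The angle sum condition is treated as a perturbed Laplace equation in [S] and [Bü], for circle patterns and functions without critical points. Lemma 2.3 combines Caccioppoli's inequality with Lebesgue's oscillation argument [L]. Testing an equation against a truncation of its solution, as in Lemma 3.4, is standard for elliptic equations with measure data (cf. [BG]). Lemma 2.4 is a case of the known existence theorem for branched packings [D, Theorem 2.3]; we prove it by the upper Perron method (cf. [Bo]) and an angle count of Thurston's type.

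Section 2 contains the terminology and the tools, and Section 3 the theorem and its proof.

## 2 Circle Packing Preliminaries

Let $\mathbb H_n$ be the triangulation of $\mathbf C$ by equilateral triangles with vertices $\frac2n(k+le^{\pi i/3})$, $k,l\in\mathbf Z$. Let $\mathbb K$ be a finite, simply connected union of its closed faces. A vertex of $\mathbb K$ is *interior* if all six faces at it belong to $\mathbb K$, and is a *boundary vertex* otherwise. A *circle packing* for $\mathbb K$ assigns a circle to each vertex so that the three circles of any face are mutually externally tangent and their centers have the orientation of that face.

Any positive function $r$ on the vertices turns each face $\triangle$ into a euclidean triangle with side lengths $r(v)+r(w)$. Write $\alpha(v,\triangle)$ for its angle at $v$, and put
$$\beta(v,\triangle)=\alpha(v,\triangle)-\frac\pi3,\qquad \Theta(v)=\sum_{\triangle\ni v}\alpha(v,\triangle).$$
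These quantities do not change when $r$ is multiplied by a constant, and the three numbers $\beta(v,\triangle)$ of a face add up to $0$.

If $r$ gives the radii of a packing and $v$ is interior, then $\Theta(v)$ is a positive multiple of $2\pi$ smaller than $6\pi$. So it is $2\pi$ or $4\pi$, and in the second case $v$ is a *branch vertex*. Conversely, if $\Theta\in\{2\pi,4\pi\}$ at all interior vertices, then $r$ gives the radii of a packing. Indeed, the triangles can be laid out one after another, and this is consistent because they close up around each interior vertex and $\mathbb K$ is simply connected.

The following inequality is the source of our estimates.

**Lemma 2.1.** *Let $\triangle$ have vertices $v,w,w'$, and put $x=r(w)/r(v)$, $y=r(w')/r(v)$. Then*
$$\Big(1-\frac1x\Big)+\Big(1-\frac1y\Big)\ \le\ 2\sqrt3\,\beta(v,\triangle)\ \le\ (x-1)+(y-1).$$

*Proof.* The half-angle formula for $\alpha=\alpha(v,\triangle)$ reads
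$$\tan^2\frac\alpha2=\frac{xy}{1+x+y},\qquad\text{or}\qquad \cot^2\frac\alpha2=\frac1x+\frac1y+\frac1{xy}. \tag{2.1}$$
Thus $x=y$ maximizes $\alpha$ for fixed $x+y$ and minimizes it for fixed $1/x+1/y$. We may therefore assume $x=y=t$. Then $\alpha=2\arcsin\frac t{1+t}$ and
$$\sqrt3\,\frac{d\alpha}{dt}=\frac2{1+t}\cdot\sqrt{\frac3{1+2t}}.$$
Both factors lie between $1$ and $1/t$, so the product lies between $1$ and $1/t^2$. Integration from $1$ to $t$ gives $1-1/t\le\sqrt3(\alpha-\pi/3)\le t-1$. $\square$

For a function $s$ on vertices let $Ls(v)=\sum_{w\sim v}(s(w)-s(v))$, summed over the six neighbors of $v$. Call $s$ *subharmonic* at $v$ if $Ls(v)\ge0$. This property passes to sums and to $(s-c)^+$ for any constant $c$. For $\phi\in C_c^\infty(\mathbf C)$, Taylor's formula gives
$$L\phi=6n^{-2}\Delta\phi+O(n^{-3}). \tag{2.2}$$
Adding Lemma 2.1 over the six faces at an interior vertex, we get
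$$-r\,L(1/r)\le\sqrt3\,(\Theta-2\pi)\le (Lr)/r .$$
Hence, *in a packing, $r$ is subharmonic at all interior vertices, and $1/r$ is subharmonic at all interior vertices other than branch vertices.*

We use the discrete maximum principle in the following form.

**Fact 2.2.** *If $s$ is subharmonic on a finite set $A$ of vertices, then each $v\in A$ is joined to a vertex outside $A$ by an edge-path on which $s\ge s(v)$.*

*Proof.* Otherwise the set $S$ of vertices reached from $v$ by such paths lies in $A$. At a vertex where $s|_S$ is largest, no neighbor has a larger value. So all six neighbors have the same value and belong to $S$. Repeating this shows that $S$ is infinite, a contradiction. $\square$

The next lemma will give both interior equicontinuity and boundary values. In it, $n$ may run through any sequence tending to $\infty$.

**Lemma 2.3.** *Let $D$ be an open disc with center $\zeta$. Let $s_n$ be uniformly bounded non-negative functions on the vertices of $\mathbb H_n$, subharmonic at the vertices in $D$.*

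(1) *The sums $\sum(s_n(v)-s_n(w))^2$, taken over the edges $\langle v,w\rangle$ in a fixed compact subset of $D$, are bounded.*

(2) *Suppose $\zeta_n\to\zeta$, and $s_n$ has a zero on every simple closed edge-path in $D$ that encloses $\zeta_n$. Then $s_n(w_n)\to0$ for any vertices $w_n\to\zeta$.*

*Proof.* (1) At a vertex $v\in D$,
$$\sum_{w\sim v}(s_n(w)-s_n(v))^2=L(s_n^2)(v)-2s_n(v)Ls_n(v)\le L(s_n^2)(v).$$
Take a non-negative $\eta\in C_c^\infty(D)$ equal to $1$ on the compact set. The sum in question is at most $\sum\eta L(s_n^2)=\sum s_n^2L\eta$. By (2.2), this has $O(n^2)$ non-zero terms, each of size $O(n^{-2})$.

(2) Let $D$ have radius $3R$, and fix $0<\epsilon<R$. The vertices at graph distance $j$ from $w_n$ form a hexagon $\Gamma_j$ with $6j$ edges. For large $n$, the hexagons with $\epsilon n\le j\le Rn$ enclose $\zeta_n$ and lie in $\{|z-\zeta|\le 5R/2\}$. Each contains a zero of $s_n$ and, by Fact 2.2, a vertex where $s_n\ge s_n(w_n)$. By the Cauchy–Schwarz inequality,
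$$\frac{s_n(w_n)^2}{6j}\le\sum_{\langle v,w\rangle\subset\Gamma_j}(s_n(v)-s_n(w))^2 .$$
Summing over $j$ and using (1), we get $\log(R/\epsilon)\,\limsup s_n(w_n)^2\le C$, with $C$ independent of $\epsilon$. Now let $\epsilon\to0$. $\square$

The last lemma of this section is needed only for the existence assertion of the theorem.

**Lemma 2.4.** *Let $B$ be a set of interior vertices of $\mathbb K$, no two on the same horizontal line. Then $\mathbb K$ has a circle packing with any prescribed positive boundary radii and with $B$ as its set of branch vertices.*

*Proof.* Put $\theta=4\pi$ on $B$ and $\theta=2\pi$ elsewhere. Consider the positive functions with the given boundary values for which $\Theta\le\theta$ at all interior vertices. One is obtained by giving each interior vertex the largest boundary value. Choose a sequence of them for which the sum of all values tends to its infimum, and which converges to some $r\ge0$.

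Suppose $Z=\{r=0\}$ is not empty, and let $T$ be the number of faces meeting $Z$. In such a face the angles at vertices outside $Z$ tend to $0$, by (2.1). Hence $\sum_{v\in Z}\Theta(v)\to\pi T$, and so
$$T\le2|Z|+2|Z\cap B|.$$
On the other hand, if $Z$ meets $h$ horizontal lines, then at least $|Z|+h$ horizontal edges meet $Z$. Each lies in two faces, and each face has only one horizontal edge. This count omits the face directly above a highest vertex of $Z$. Thus $T>2|Z|+2h\ge2|Z|+2|Z\cap B|$, a contradiction.

So $r$ is positive and is a minimizer. If $\Theta(v)<\theta(v)$ at an interior vertex, we could decrease $r(v)$ slightly, since by (2.1) this increases no angle at any other vertex. Therefore $\Theta=\theta$ at all interior vertices. $\square$

## 3 The Main Result

Fix a Jordan domain $\Omega$ containing $0$ and a point $\xi>0$, and a continuous function $\lambda:\partial\Omega\to(0,\infty)$. Fix also a finite, possibly empty set $X=\{x_1,\dots,x_m\}\subset\Omega$ and positive integers $k_1,\dots,k_m$.

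Let $\mathbb O_n$ be the union of the closed faces of $\mathbb H_n$ contained in $\Omega$, or its component containing $0$ if this union is disconnected. We use only that $\mathbb O_n$ is simply connected, lies in $\Omega$, and covers any given compact subset of $\Omega$ for large $n$.

Given a packing $\widetilde{\mathcal Q}_n$ for $\mathbb O_n$ with radii $r_n$, the *circle packing map* $f_n$ sends each vertex to the center of its circle. The *ratio function* $f_n^\#$ takes the value $nr_n(v)$ at $v$. Both are extended affinely to the faces. As in [D], packings $\widetilde{\mathcal Q}_n$, defined for all large $n$, form an *approximating sequence* if

1. $r_n(v)=\lambda(z_v)/n$ at each boundary vertex $v$, where $z_v$ is a point of $\partial\Omega$ nearest to $v$;
2. the set $\mathfrak B_n$ of branch vertices consists of $N=k_1+\dots+k_m$ vertices, of which $k_i$ tend to $x_i$ for each $i$;
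3. $f_n(0)=0$ and $f_n(\xi)>0$.

**Theorem 3.1** (Dubejko)**.** *Let $F$ be the analytic function in $\Omega$ with $F(0)=0$ and $F(\xi)>0$ whose critical points are $x_1,\dots,x_m$, of orders $k_1,\dots,k_m$, and for which $|F'|$ extends continuously to $\overline\Omega$ with boundary values $\lambda$. Then an approximating sequence exists. For every approximating sequence, $f_n\to F$ and $f_n^\#\to|F'|$ uniformly on compacta of $\Omega$.*

Two remarks reduce the theorem to a statement about convergence.

*Remark* 3.2. For large $n$ we can choose $k_i$ interior vertices within $O(1/n)$ of each $x_i$, all $N$ on different horizontal lines. Lemma 2.4 and a rigid motion then give packings that satisfy conditions 1 and 2, with $f_n(0)=0$ and $f_n(\xi)\ge0$.

*Remark* 3.3. We will prove convergence for *every* sequence that satisfies conditions 1 and 2, $f_n(0)=0$ and $f_n(\xi)\ge0$, however its branch vertices are arranged. Since $F(\xi)>0$, condition 3 then holds for large $n$, and existence follows from Remark 3.2.

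Fix such a sequence and write $\rho_n=f_n^\#$. Since $\rho_n$ is subharmonic at interior vertices, Fact 2.2 gives
$$\rho_n\le\max\lambda . \tag{3.1}$$
At an interior vertex $v$, the sum $\sum_{\triangle\ni v}\beta(v,\triangle)$ is $2\pi$ if $v\in\mathfrak B_n$ and $0$ otherwise. Hence every function $\psi$ vanishing at the boundary vertices satisfies
$$\sum_\triangle I_\triangle(\psi)=2\pi\sum_{b\in\mathfrak B_n}\psi(b),\qquad\text{where } I_\triangle(\psi)=\sum_{v\in\triangle}\psi(v)\beta(v,\triangle). \tag{3.2}$$
We use this identity twice, first to bound $\rho_n$ from below and later to identify its limit.

**Lemma 3.4.** *For each $\delta>0$ there is $c>0$ such that, for all large $n$, $\rho_n\ge c$ at all vertices of $\mathbb O_n$ at distance at least $\delta$ from $X$.*

*Proof.* Put $\mu=\min\lambda$ and $\ell=\operatorname{diam}\Omega$, and fix $t>16\sqrt3\,\pi N(\ell+1)/\delta$. We show that $c=\mu e^{-t}$ works once $n\ge t$ and every branch vertex is within $\delta/2$ of $X$. Define
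$$\psi=\min\{t,\ \log^+(\mu/\rho_n)\}.$$
This function vanishes at the boundary vertices.

Label the vertices of a face $\triangle$ so that $\rho_n(v_1)\le\rho_n(v_2)\le\rho_n(v_3)$. The oscillation of $\psi$ on $\triangle$ is
$$d_\triangle=\psi(v_1)-\psi(v_3)\le\log\big(\rho_n(v_3)/\rho_n(v_1)\big).$$
By Lemma 2.1, both $2\sqrt3\,\beta(v_1,\triangle)$ and $-2\sqrt3\,\beta(v_3,\triangle)$ are at least
$$1-\frac{\rho_n(v_1)}{\rho_n(v_3)}\ \ge\ 1-e^{-d_\triangle}\ \ge\ \frac{d_\triangle}{1+d_\triangle}.$$
Since the three $\beta$'s add up to $0$,
$$I_\triangle(\psi)=\big(\psi(v_1)-\psi(v_2)\big)\beta(v_1,\triangle)-\big(\psi(v_2)-\psi(v_3)\big)\beta(v_3,\triangle),$$
where both differences are non-negative. So (3.2) gives
$$\sum_\triangle\frac{d_\triangle^2}{1+d_\triangle}\le4\sqrt3\,\pi Nt. \tag{3.3}$$

Suppose now that $\rho_n(v)<c$ at a vertex $v$ at distance at least $\delta$ from $X$. Fact 2.2, applied to $1/\rho_n$, gives an edge-path from $v$ to a boundary or branch vertex on which $\rho_n<c$, and hence $\psi=t$. This path must end at a branch vertex, so its ends are at least $\delta/2$ apart. The edges of $\mathbb H_n$ form three families of parallel lines with spacing $\sqrt3/n$. One family has its normal within $\pi/6$ of the segment joining the two ends, so the path has vertices on at least $\delta n/4$ lines of that family.

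Follow each of these lines from the path to the first boundary vertex. This takes at most $\ell n$ edges, and $\psi$ goes from $t$ to $0$. Choose a face at each of these edges. No face is chosen twice, since all the edges are parallel. The faces of one line have $\sum d_\triangle\ge t$, so by the Cauchy–Schwarz inequality they satisfy
$$\sum\frac{d_\triangle^2}{1+d_\triangle}\ \ge\ \frac{(\sum d_\triangle)^2}{\ell n+\sum d_\triangle}\ \ge\ \frac{t^2}{\ell n+t}\ \ge\ \frac{t^2}{(\ell+1)n}.$$
The left side of (3.3) is therefore at least $\delta t^2/(4(\ell+1))$, contrary to the choice of $t$. $\square$

**Lemma 3.5.** (1) *The functions $\rho_n$ are equicontinuous at each point $\zeta\in\Omega\setminus X$.*

(2) *If vertices $w_n$ of $\mathbb O_n$ tend to $\zeta\in\partial\Omega$ along a subsequence, then $\rho_n(w_n)\to\lambda(\zeta)$ along it.*

*Proof.* (1) Suppose not. As $\rho_n$ is affine on faces, there are $\epsilon>0$ and, along a subsequence, vertices $v_n,w_n\to\zeta$ with $\rho_n(w_n)-\rho_n(v_n)\ge\epsilon$. Take a disc $D$ centered at $\zeta$ with $\overline D\subset\Omega\setminus X$. Let $s_n=(\rho_n-\rho_n(v_n))^+$, extended by $0$ outside $\mathbb O_n$. These functions are uniformly bounded, and subharmonic in $D$ for large $n$. By Fact 2.2 applied to $1/\rho_n$, $s_n$ vanishes on an edge-path from $v_n$ to the outside of $D$. So Lemma 2.3(2), with $\zeta_n=v_n$, gives $s_n(w_n)\to0$, a contradiction.

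(2) Let $0<\lambda_-<\lambda(\zeta)<\lambda_+$. Since $|z_v-\zeta|\le2|v-\zeta|$, there is a disc $D'$ centered at $\zeta$, with closure disjoint from $X$, such that $\lambda_-<\rho_n<\lambda_+$ at all boundary vertices in $D'$. Put
$$s_n=(\rho_n-\lambda_+)^++\big(1/\rho_n-1/\lambda_-\big)^+$$
at the vertices of $\mathbb O_n$ in $D'$, and $s_n=0$ elsewhere. By (3.1) and Lemma 3.4, these functions are uniformly bounded for large $n$. They are also subharmonic in a smaller concentric disc $D$ for large $n$: at interior vertices of $\mathbb O_n$ because $\rho_n$ and $1/\rho_n$ are, and at all other vertices because $s_n$ vanishes there.

A simple closed edge-path through interior vertices of $\mathbb O_n$ lies in the simply connected domain $\Omega$, so it cannot enclose $\zeta$. Thus Lemma 2.3(2) applies with $\zeta_n=\zeta$, and $s_n(w_n)\to0$. All limit points of $\rho_n(w_n)$ therefore lie in $[\lambda_-,\lambda_+]$, and this interval can be taken arbitrarily short. $\square$

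*Proof of Theorem 3.1.* We begin with the ratio functions. By the Arzelà–Ascoli theorem, any subsequence of $\{\rho_n\}$ has a further subsequence converging uniformly on compacta of $\Omega\setminus X$. The limit is positive by Lemma 3.4, so we may write it as $e^u$. The function $u$ is continuous, and it is bounded above by (3.1). By Lemma 3.5(2) and a diagonal choice of vertices, $u(z)\to\log\lambda(\zeta)$ as $z\to\zeta\in\partial\Omega$. We claim that
$$\int_\Omega u\,\Delta\phi\,dA=2\pi\sum_{i=1}^m k_i\phi(x_i) \tag{3.4}$$
for every $\phi\in C_c^\infty(\Omega)$ that is constant near each $x_i$.

Put $u_n=\log\rho_n$ and define $E$ by
$$\beta(v,\triangle)=\frac1{2\sqrt3}\sum_{w\in\triangle}\big(u_n(w)-u_n(v)\big)+E(v,\triangle).$$
The number $\log x$ lies between $1-1/x$ and $x-1$, which differ by $(x-1)^2/x$. So Lemma 2.1 gives
$$|E(v,\triangle)|\le\sum_{w\in\triangle}\frac{(\rho_n(w)-\rho_n(v))^2}{\rho_n(v)\rho_n(w)}.$$
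The three errors of a face add up to $0$. Hence $\sum_{v\in\triangle}\phi(v)E(v,\triangle)$ is $O(1/n)\max_v|E(v,\triangle)|$, and it vanishes unless $\triangle$ meets the support of $\nabla\phi$. That support is a compact subset of $\Omega\setminus X$. Near it the denominators above are bounded below, by Lemma 3.4. The numerators have bounded sum, by Lemma 2.3(1) applied to $\rho_n$ in finitely many discs. Thus (3.2) with $\psi=\phi$ becomes
$$2\pi\sum_{b\in\mathfrak B_n}\phi(b)=\frac1{\sqrt3}\sum_v\phi\,Lu_n+O(1/n)=\frac1{\sqrt3}\sum_vu_n\,L\phi+O(1/n).$$
Only vertices within $2/n$ of the support of $\nabla\phi$ contribute to the last sum. The area per vertex of $\mathbb H_n$ is $2\sqrt3/n^2$, so by (2.2) the right side tends to $\int u\Delta\phi\,dA$. This proves (3.4).

By (3.4) and Weyl's lemma, $u$ is harmonic in $\Omega\setminus X$. By Bôcher's theorem, $u-c_i\log|z-x_i|$ is harmonic near $x_i$ for some $c_i$. Taking $\phi$ in (3.4) to be a cutoff function at $x_i$ gives $c_i=k_i$. Hence $u-\log|F'|$ extends harmonically to $\Omega$. It tends to $0$ at $\partial\Omega$, so it vanishes.

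As the subsequence was arbitrary, $\rho_n\to|F'|$ uniformly on compacta of $\Omega\setminus X$. Given $\epsilon>0$, take a small closed disc about $x_i$ on which $|F'|<\epsilon$. For large $n$ we have $\rho_n<\epsilon$ near its boundary circle, and therefore throughout the disc by Fact 2.2. So $f_n^\#=\rho_n\to|F'|$ uniformly on compacta of $\Omega$.

We turn to the maps. On a face, $f_n(z)=pz+q\bar z+\text{const}$, with $|q|<|p|$ because orientation is preserved. An edge $\langle v,w\rangle$ with unit direction $\omega$ is stretched by the factor $(\rho_n(v)+\rho_n(w))/2$. Therefore, uniformly on compacta,
$$|p|^2+|q|^2+2\operatorname{Re}(p\bar q\,\omega^2)=|p\omega+q\bar\omega|^2=|F'|^2+o(1).$$
For the three edges of the face, $\omega^2$ runs through the cube roots of unity. It follows that $|p|^2+|q|^2=|F'|^2+o(1)$ and $|q|^2\le|p\bar q|=o(1)$. That is, off the edges,
$$\bar\partial f_n\to0\quad\text{and}\quad|\partial f_n|\to|F'|\quad\text{uniformly on compacta of }\Omega. \tag{3.5}$$

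In particular, the $f_n$ are locally uniformly Lipschitz. Since $f_n(0)=0$, any subsequence has a further subsequence converging uniformly on compacta to some $f$. By (3.5) and Weyl's lemma, $f$ is analytic. Every compactly supported Lipschitz function $g$ satisfies $\|\partial g\|_{L^2}=\|\bar\partial g\|_{L^2}$, by smoothing and integration by parts. Applied to $g=\eta(f_n-f)$ with $\eta\in C_c^\infty(\Omega)$, this shows that $\partial f_n\to f'$ locally in $L^2$. So $|f'|=|F'|$ by (3.5), and $f'$ is a unimodular constant times $F'$. Finally, $f(0)=F(0)=0$, $f(\xi)\ge0$ and $F(\xi)>0$ force $f=F$. Hence the whole sequence converges to $F$, and Remark 3.3 completes the proof. $\square$

*Concluding remarks.* 1) The proof gives slightly more than was stated. Lemma 3.5(2) and the compactness of $\overline\Omega$ show that $\sup_{\mathbb O_n}\big|f_n^\#-|F'|\big|\to0$, so the ratio functions converge uniformly up to the boundary.

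2) Once $F$ is given, the only properties of $\Omega$ used are that it is bounded and simply connected.

3) The subharmonicity of $r$ and $1/r$ was derived from the hexagonal combinatorics, which is the setting of Theorem 3.1. We make no claim about the extension to other patterns outlined at the end of [D].
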